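\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{tikz}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\x}{\underline{x}}
\newcommand{\scalar}[2]{\langle #1 , #2 \rangle}
\newtheorem{Tw}{Theorem}[section]
\newtheorem{Wn}[Tw]{Corollary}
\newtheorem{Uw}[Tw]{Remark}
\newtheorem{lem}[Tw]{Lemma}

\title{Loose edges and division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwo\'zdziewicz and Hejmej proved that a coprime factorization of the restriction of a formal
power series to a loose edge of its Newton polyhedron lifts to a factorization of the series,
provided that one of the factors is divisible by no variable. We give a short proof over an
arbitrary field. Each step of the lifting is solved by an explicit formula, which comes from
B\'ezout's identity and division with remainder in one variable.
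\end{abstract}

\section{Introduction}

\textbf{Notation.}
Throughout, $\bK$ is any field and $\scalar{\cdot}{\cdot}$ is the usual scalar product on
$\bR^n$. For $\alpha\in\bZ^n$ we put $\x^{\alpha}=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$.
Linear combinations of these monomials are \emph{Laurent polynomials}. The word
\emph{polynomial} alone means that no exponent has a negative coordinate.

\medskip
Let us recall the convex geometry needed for the statements.

The \emph{Newton polyhedron} $\Delta=\Delta(f)$ of a nonzero series
$f=\sum a_\alpha\x^\alpha\in\bK[\![x_1,\dots,x_n]\!]$ is the smallest convex set that contains
$\alpha+\bR^n_{\geq0}$ whenever $a_\alpha\neq0$. It has finitely many vertices, all of them
exponents of $f$, and it is the sum of their convex hull and $\bR^n_{\geq0}$.
For $\xi\in\bR^n_{\geq0}$, the points of $\Delta$ that minimize $\scalar{\xi}{\cdot}$ form the
\emph{face} $\Delta^\xi$, which is compact exactly when $\xi\in\bR^n_{>0}$.
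The \emph{symbolic restriction} $f|_E$ is the sum of the terms of $f$ with exponents in $E$.
A compact edge is \emph{loose} \cite{Lip} if no compact face of higher dimension contains it.
For example, all compact edges are loose when $n=2$, whereas $\Delta(x_1+x_2+x_3)$ has no
loose edge.

Our aim is a simple proof of the main theorem of Gwo\'zdziewicz and Hejmej.

\begin{Tw}[{\cite[Theorem 1.1]{GH}}]\label{main}
Let $E$ be a loose edge of the Newton polyhedron of $f\in\bK[\![x_1,\dots,x_n]\!]$. Suppose that
$f|_E=GH$, where $G$, $H$ are coprime polynomials and no variable divides $G$. Then there are
$g,h\in\bK[\![x_1,\dots,x_n]\!]$ and faces $E_1$ of $\Delta(g)$ and $E_2$ of $\Delta(h)$ with
\begin{equation}\label{concl}
f=gh,\qquad g|_{E_1}=G,\qquad h|_{E_2}=H,\qquad E=E_1+E_2 .
\end{equation}
Each of $E_1$, $E_2$ is a vertex or a loose edge parallel to $E$.
\end{Tw}

The idea is as follows. Up to monomial factors, $G$ and $H$ are coprime polynomials in one
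Laurent monomial $t$. So B\'ezout's identity solves the equations of Hensel lifting, if negative
exponents are allowed. Division with remainder moves the exponents of each correction to $G$
into translates of the segment spanned by the exponents of $G$. Since $E$ is loose, these
translates can be taken in $\bR^n_{\geq0}$. The corrections to $H$ are then polynomials
automatically.

For completeness we also prove the other results of \cite{GH}.

\begin{Wn}[{\cite[Corollaries 1.2 and 1.3]{GH}}]\label{cor}
Let $f\in\bK[\![x_1,\dots,x_n]\!]$ be irreducible and let $E$ be a loose edge of $\Delta(f)$.
Then $\Delta(f)$ has no vertices besides the ends of $E$, and $f|_E$ is a constant multiple of a
power of an irreducible polynomial. For algebraically closed $\bK$, it is a power of a binomial
whose exponents differ by a primitive lattice vector.
\end{Wn}

An edge is \emph{descendant} if it has a direction vector $c$ with $c_1,\dots,c_{n-1}\leq0<c_n$.

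\begin{Tw}[{\cite[Theorem 1.4]{GH}}]\label{monic}
Let $E$ be a descendant loose edge of the Newton polyhedron of
$f\in\bK[\![x_1,\dots,x_{n-1}]\!][x_n]$. Suppose that $f|_E=GH$, where $G$, $H$ are coprime
polynomials and $G$ is monic of degree $D$ in $x_n$. Then there is exactly one pair
$g,h\in\bK[\![x_1,\dots,x_{n-1}]\!][x_n]$, with $g$ monic of degree $D$, that satisfies
\eqref{concl} for some faces $E_1$, $E_2$.
\end{Tw}

The condition on the degree of $g$ is implicit in \cite{GH}. Uniqueness requires it: for
$f=(x_2-x_1)(x_2+1)$, $G=x_2-x_1$ and $H=1$, both $g=G$ and $g=f$ would otherwise qualify.

\section{Proofs}

Let $E$ be a loose edge of $\Delta=\Delta(f)$ with ends $a$, $b$, and let $c$ be the primitive
lattice vector in the direction of $b-a$. Write $E=\Delta^\xi$. As $\Delta$ is a rational
polyhedron, we may take $\xi\in\bZ^n_{>0}$. We call $\scalar{\xi}{\alpha}$ the \emph{weight} of
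$\x^\alpha$. Put
$$ C=\bR c+\bR^n_{\geq0}. $$
Looseness is used only in the first lemma, which is a dual form of \cite[Lemma~2.1]{GH}.

\begin{lem}\label{cone}
$\Delta\subset a+C$.
\end{lem}

\begin{proof}
Otherwise some vertex $w_0$ of $\Delta$ lies outside $a+C$. Since $C$ is a closed convex cone,
there is a vector $\eta$ with $\scalar{\eta}{\cdot}\geq0$ on $C$ and $\scalar{\eta}{w_0-a}<0$.
The first condition means that $\eta\in\bR^n_{\geq0}$ and $\scalar{\eta}{c}=0$. Let
$$ \lambda=\max_w\frac{\scalar{\eta}{a-w}}{\scalar{\xi}{w-a}}, $$
where $w$ runs over the vertices not in $E$. The denominators are positive, and $w=w_0$ shows
that $\lambda>0$. Hence $\zeta=\eta+\lambda\xi$ lies in $\bR^n_{>0}$. We have
$\scalar{\zeta}{w-a}\geq0$ for all vertices $w$, with equality at $a$, at $b$ and at a vertex
attaining the maximum. So the compact face $\Delta^\zeta$ contains $E$ and a third vertex,
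which is impossible for a loose edge.
\end{proof}

Put $t=\x^c$. For $k\geq0$ let $A_k$ be the vector space spanned by the Laurent monomials
$\x^\gamma$ of weight $k$ with $\gamma\in C$. Then $A_iA_j\subset A_{i+j}$ and
$t,t^{-1}\in A_0$. Grouping the terms of $f$ by weight and using Lemma~\ref{cone}, we get
$$ f=f_0+f_1+f_2+\cdots, $$
where $f_0=f|_E$ and each $f_k$ is a polynomial in $\x^aA_k$.

Now let $f|_E=GH$ with $G$, $H$ coprime. The polynomial $f|_E$ is quasihomogeneous with respect
to every vector orthogonal to $c$, hence so are its factors. Thus the exponents of each factor
lie on a line parallel to $c$, and we can write
$$ G=\x^uP(t),\qquad H=\x^vQ(t),\qquad u+v=a, $$
where $P,Q\in\bK[t]$ have nonzero constant terms. The polynomials $P$ and $Q$ are coprime.
Indeed, $G$ and $H$ stay coprime in the ring of Laurent polynomials, while a nonconstant common
factor of $P$ and $Q$ would have at least two terms and so would be a nonunit of that ring.

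\begin{lem}\label{key}
Suppose that no variable divides $G$. Then every polynomial $F\in\x^aA_k$ equals
$G\psi+H\varphi$ for some polynomials $\varphi\in\x^uA_k$ and $\psi\in\x^vA_k$.
\end{lem}

\begin{proof}
By linearity we may assume that $F=\x^{a+\gamma}$ with $\gamma\in C$. Write
$\gamma=z+(m+\theta)c$, where $z\in\bR^n_{\geq0}$, $m\in\bZ$ and $0\leq\theta<1$. Then
$\beta=z+\theta c=\gamma-mc$ is a lattice point, $\x^\beta\in A_k$ and $F=\x^{a+\beta}t^m$.

Let $d=\deg P$. Both $t$ and $Q$ are invertible modulo $P$, so $t^mQ^{-1}$ is represented
modulo $P$ by a remainder $S\in\bK[t]$ of degree less than $d$. That is, $t^m=PT+QS$ for some
$T\in\bK[t,t^{-1}]$. Multiplying by $\x^{a+\beta}$, we obtain $F=G\psi+H\varphi$ with
\begin{equation}\label{formula}
\varphi=\x^{u+\beta}S(t)\in\x^uA_k,\qquad \psi=\x^{v+\beta}T(t)\in\x^vA_k .
\end{equation}

Every exponent of $\varphi$ has the form $z+u+(\theta+j)c$ with $0\leq j\leq d-1$ (see
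Figure~1). The point $u+(\theta+j)c$ lies between the exponents $u$ and $u+dc$ of $G$, hence
in $\bR^n_{\geq0}$. So $\varphi$ is a polynomial. Then $G\psi=F-H\varphi$ is a polynomial too,
and since no variable divides $G$, so is $\psi$.
\end{proof}

\begin{center}
\begin{tikzpicture}[scale=0.5]
\draw[->] (0,0)--(9,0);
\draw[->] (0,0)--(0,6.8);
\draw[very thick] (0,4)--(6,0);
\draw[very thick,blue] (0.5,6)--(6.5,2);
\draw[dashed,->] (0,4)--(0.5,6);
\draw[dashed,->] (6,0)--(6.5,2);
\fill (0,4) circle (4pt);
\fill (3,2) circle (4pt);
\fill (6,0) circle (4pt);
\fill[blue] (2,5) circle (4pt);
\fill[blue] (5,3) circle (4pt);
\node[left] at (0,4) {$u$};
\node[below] at (6,0) {$u+dc$};
\node[right] at (6.25,1) {$z$};
\node[above right] at (2,5) {$u+\beta$};
\node[above right] at (5,3) {$u+\beta+(d-1)c$};
\node at (4.5,-2) {Fig.\ 1. The exponents of $G$ (black) and of $\varphi$ (blue).};
\end{tikzpicture}
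\end{center}

\begin{proof}[Proof of Theorem \ref{main}]
Put $g_0=G$ and $h_0=H$. For $k=1,2,\dots$ choose polynomials $g_k\in\x^uA_k$ and
$h_k\in\x^vA_k$ with
\begin{equation}\label{rec}
Gh_k+Hg_k=f_k-\sum_{0<i<k}g_ih_{k-i}.
\end{equation}
Lemma~\ref{key} allows this, because by induction the right-hand side is a polynomial in
$\x^aA_k$. The power series $g=\sum g_k$ and $h=\sum h_k$ satisfy $f=gh$, and their parts of
lowest weight are $G$ and $H$. Hence the faces $E_1=\Delta(g)^\xi$ and $E_2=\Delta(h)^\xi$ are
the segments $[u,u+(\deg P)c]$ and $[v,v+(\deg Q)c]$, and \eqref{concl} holds.

Suppose that $E_1$ is an edge contained in a compact face $\Delta(g)^\zeta$. Then
$\zeta\in\bR^n_{>0}$ is orthogonal to $c$, so on $u+C$ the function $\scalar{\zeta}{\cdot}$ is
minimal exactly along $u+\bR c$. As $\Delta(g)\subset u+C$, the face lies on this line. Thus
$E_1$ is loose. The same argument applies to $E_2$.
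\end{proof}

This completes the proof of the main theorem. We turn to the two other statements.

\begin{proof}[Proof of Corollary \ref{cor}]
If $G$ and $H$ in Theorem~\ref{main} are nonconstant, then $g$ and $h$ are nonunits. Taking for
$H$ the greatest monomial dividing $f|_E$, we see that no variable divides $f|_E$. The theorem
then applies to every coprime factorization of $f|_E$, so $f|_E$ has only one irreducible factor
up to constants.

Since no variable divides $f|_E$, we have $a_ib_i=0$ for all $i$. By Lemma~\ref{cone}, each
$p\in\Delta$ satisfies $p\geq(1-s)a+sb$ coordinatewise for some $s\in\bR$. Together with
$p\geq0$, this gives $p\geq a$ if $s<0$ and $p\geq b$ if $s>1$. So $\Delta=E+\bR^n_{\geq0}$,
whose only vertices are $a$ and $b$.

Finally, let $b-a=rc$. Then $a/r$ and $b/r$ are lattice points, because $a_ib_i=0$. Over an
algebraically closed field the polynomial $\x^{-a}f|_E\in\bK[t]$ splits, so $f|_E$ is a product
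of $r$ binomials $\lambda_j\x^{a/r}+\mu_j\x^{b/r}$. Two nonproportional binomials of this form
are coprime, hence all $r$ of them are proportional.
\end{proof}

For the rest of this section $E$ is descendant, with its ends named so that $c_n>0$, and
$\deg$ denotes the degree in $x_n$. Now $x_n$ may divide $G$, so we divide by $G$ instead of $P$.

\begin{lem}\label{keymonic}
Suppose that $G$ is monic of degree $D$ in $x_n$. For every polynomial $F\in\x^aA_k$ there is
exactly one pair of polynomials $\varphi$, $\psi$ with $F=G\psi+H\varphi$ and $\deg\varphi<D$.
Moreover, $\varphi\in\x^uA_k$ and $\psi\in\x^vA_k$.
\end{lem}

\begin{proof}
The difference of two choices of $\varphi$ is divisible by $G$ and has degree less than $D$.
This gives uniqueness. For existence we may assume that $F=\x^\alpha$.

Let $B=\bK[x_1^{\pm1},\dots,x_{n-1}^{\pm1}][x_n]$. Since $t\in x_nB$, any two of $x_n$, $P(t)$,
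$Q(t)$ generate the unit ideal of $B$. Up to units of $B$, we have $G=x_n^{u_n}P(t)$ and
$H=x_n^{v_n}Q(t)$, where $u_nv_n=0$ by coprimality. Hence $GB+HB=B$, and $F=G\psi+H\varphi$ for
some $\varphi,\psi\in B$. After dividing $\varphi$ by $G$, we may assume that $\deg\varphi<D$.
Keep only the terms of $\varphi$ with exponents on $\alpha-v+\bR c$ and the terms of $\psi$ with
exponents on $\alpha-u+\bR c$. This amounts to restricting both sides of the equation to
$\alpha+\bR c$, so the equation still holds. Now $\varphi\in\x^uA_k$ and $\psi\in\x^vA_k$.

As $x_n^D$ is a term of $G$, every exponent of $\varphi$ can be written as
$(0,\dots,0,D)+sc+z$ with $z\in\bR^n_{\geq0}$. Its last coordinate is less than $D$. This forces
$s<0$, so its other coordinates are nonnegative. Thus $\varphi$, and with it $G\psi$, is a
polynomial. Since $\psi\in B$ and none of $x_1,\dots,x_{n-1}$ divides $G$, so is $\psi$.
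\end{proof}

\begin{proof}[Proof of Theorem \ref{monic}]
Solve \eqref{rec} using Lemma~\ref{keymonic}. As before, we get \eqref{concl}. Since
$\deg g_k<D$ for $k>0$, the series $g$ is a monic polynomial of degree $D$ in $x_n$. Induction on
$k$ in \eqref{rec} gives $\deg h_k\leq\deg f-D$, so $h$ is also a polynomial in $x_n$.

Conversely, let $g$, $h$ be any pair as in the theorem. From $f=gh$ we get
$\Delta(g)^\xi+\Delta(h)^\xi=E=E_1+E_2$. Comparing weights gives $E_1\subset\Delta(g)^\xi$ and
$E_2\subset\Delta(h)^\xi$, and comparing lengths gives equality. So $G$ and $H$ are the parts of
lowest weight of $g$ and $h$. The higher parts satisfy \eqref{rec} with $\deg g_k<D$, and
Lemma~\ref{keymonic} determines them one after another.
\end{proof}

\section{Relation with known results}

Theorem~\ref{main} is proved in \cite{GH}, and again, for regular local rings, by Schober
\cite{Sch} and by Gwo\'zdziewicz, Gryszka and Schober \cite{GGS}. The three proofs follow one
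plan.
\begin{enumerate}
\item The polynomial ring is graded by vectors with $n-1$ components. In \cite{GH,GGS} this uses
an algorithm that produces $n-1$ independent nonnegative integer vectors orthogonal to $E$. In
\cite{Sch} it uses a projection along $E$.
\item Under suitable conditions on $w$ and $z$, the graded pieces are shown to satisfy
$\dim R_{w+z}=\dim R_w+\dim R_z-1$. This is a count of lattice points, in which
\cite{GH,GGS} need a separate argument for $R_z=0$. (An appendix to \cite{GGS} outlines a second
proof of the formula.)
\item The formula and an exact sequence show that the map
$(\psi,\varphi)\mapsto G\psi+H\varphi$ is onto the relevant graded piece.
\end{enumerate}
Formula \eqref{formula} replaces these three steps. It needs one integer weight, no dimension
count and no division into cases. The proof of Theorem~\ref{monic} also avoids the Weierstrass
preparation theorem, which all three papers use.

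Two ingredients are shared with the earlier proofs. One is the tilting of a supporting
hyperplane in Lemma~\ref{cone}, which comes from \cite[Lemma 2.1]{GH}; see
\cite[Section 3]{Sch} for a statement in terms of projections. The other is Hensel's recursion
\eqref{rec}.

\medskip
Writing an edge polynomial as a monomial times a polynomial in one variable is classical; see
for instance \cite[Corollary 2.7]{RS}. Hensel lifting from the edges of a Newton polygon is
used to factor bivariate polynomials in \cite{AGL}, and a quasihomogeneous Hensel lemma for
power series in two variables is \cite[Lemma A1]{ALM}. For Weierstrass polynomials with a loose
edge ending on the last axis, Rond and Schober \cite{RS} reduce the problem to the usual Hensel
lemma by a ramified monomial substitution, and then descend. In Lemma~\ref{key} no variable is
distinguished. Instead, the position of the remainder is chosen separately for each monomial,
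through $\beta$. This choice is the new point of the proof.

\medskip
Finally, our two lemmas also give the version of Theorem~\ref{main} for a regular local ring
$(R,\mathfrak m)$ with residue field $\bK$ and regular parameters $x_1,\dots,x_n$. A nonzero
$f\in R$ is a finite sum of monomials $\x^\alpha$ with unit coefficients. Their exponents define
$\Delta(f)$. Reducing the coefficients on $E=\Delta(f)^\xi$ modulo $\mathfrak m$ gives a
polynomial $f|_E$ over $\bK$, which is the initial form of $f$ for the weights $\xi$; see
\cite{GGS,Sch} for these definitions.

\begin{Tw}[\cite{GGS,Sch}]
Theorem~\ref{main} holds for $f\in R$, with $g$ and $h$ in the completion of $R$.
\end{Tw}

\begin{proof}
We may assume that $R$ is complete. For $p\in\{u,v,a\}$ let $I_k(p)$ be the ideal generated by
the $\x^\alpha$ with $\alpha\in\bZ^n_{\geq0}\cap(p+C)$ and $\scalar{\xi}{\alpha-p}\geq k$. Then
$\mathfrak mI_k(p)\subset I_{k+1}(p)$ and $I_i(u)I_j(v)\subset I_{i+j}(a)$. Lift the nonzero
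coefficients of $G$ and $H$ to get $g_0\in I_0(u)$ and $h_0\in I_0(v)$. Lemma~\ref{cone} gives
$f-g_0h_0\in I_1(a)$. Lifting the coefficients in Lemma~\ref{key} gives
$$ I_k(a)\subset g_0I_k(v)+h_0I_k(u)+I_{k+1}(a). $$
So we can choose successively $g_k\in I_k(u)$ and $h_k\in I_k(v)$ with
$$ f-(g_0+\dots+g_k)(h_0+\dots+h_k)\in I_{k+1}(a). $$
The ideals $I_k(p)$ are closed and tend to zero $\mathfrak m$-adically. Hence $g=\sum g_k$ and
$h=\sum h_k$ converge, $f=gh$, $g-g_0\in I_1(u)$ and $h-h_0\in I_1(v)$. The initial forms of $g$
and $h$ are therefore $G$ and $H$, and we conclude as in the proof of Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AGL} F. Abu Salem, S. Gao and A. G. B. Lauder,
{\em Factoring polynomials via polytopes: extended version,}
Oxford University Computing Laboratory, Research Report RR-04-07 (2004).

\bibitem{ALM} E. Artal Bartolo, I. Luengo and A. Melle-Hern\'andez,
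{\em High-school algebra of the theory of dicritical divisors: atypical fibers for special
pencils and polynomials,} J. Algebra Appl. 14 (2015), no.~9, 1540009.

\bibitem{GGS} J. Gwo\'zdziewicz, B. Gryszka and B. Schober,
{\em Loose edges and factorization theorems,}
Proc. Amer. Math. Soc. 149 (2021), 2265--2278; arXiv:1904.04194 (the version referred to here).

\bibitem{GH} J. Gwo\'zdziewicz and B. Hejmej,
{\em Loose edges,} arXiv:1807.04944 (2018).

\bibitem{Lip} A. Lipkovski,
{\em Newton polyhedra and irreducibility,} Math. Z. 199 (1988), no.~1, 119--127.

\bibitem{RS} G. Rond and B. Schober,
{\em An irreducibility criterion for power series,}
Proc. Amer. Math. Soc. 145 (2017), no.~11, 4731--4739.

\bibitem{Sch} B. Schober,
{\em Generalized loose edge factorization theorems,} arXiv:1808.09587 (2018).

\end{thebibliography}
\end{document}
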